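\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\e{\varepsilon}
\def\l{\lambda}
\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}
\def\ran{\operatorname{ran}}

\begin{document}

\title[Hecke--von Neumann algebras]{Markov semigroups and the Haagerup property of Hecke--von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every Coxeter system and every parameter, whether the word length generates a quantum Markov semigroup on the Hecke--von Neumann algebra. This answers a question of Borst, Caspers and Wasilewski. For Coxeter groups of extra-large type and large $q$, we construct a Markov semigroup whose generator is comparable to the word length. Hence these algebras have the Haagerup property. Among them are corners of von Neumann algebras of Kac--Moody groups with property (T).
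\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Let $(W,S)$ be a Coxeter system of finite rank and $q=(q_s)$ a positive parameter. The Hecke algebra $\cH$ has a canonical trace. Its completion $\cN_q(W)$ is the Hecke--von Neumann algebra, introduced by Dymara \cite{Dy}. For $q=1$ it is the group von Neumann algebra of $W$.

The basic deformation of this algebra is the family of radial multipliers
$$\Phi_r(T_w)=r^{|w|}T_w, \qquad 0<r<1.$$
For $q=1$ they are completely positive, by Bo\.zejko, Januszkiewicz and Spatzier \cite{BJS}. For right-angled $W$ the same holds for all $q$, by Caspers \cite{C}, who uses the graph products of \cite{CF}. In both cases it follows that $\cN_q(W)$ has the Haagerup property.

In \cite[Problem 9.1]{BCW}, Borst, Caspers and Wasilewski ask whether $\cN_q(W)$ has the Haagerup property outside these two cases. They also ask in which generality the maps $\Phi_r$ form a quantum Markov semigroup.

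\subsection{} The second question has the following complete answer (see Theorem \ref{radial}).

\begin{thm}\label{A}
The maps $\Phi_r$ are completely positive for all $0<r<1$ if and only if $q_s=q_t=1$ whenever $3\le m_{st}<\infty$.
\end{thm}

So beyond a mixture of the two known cases, the Haagerup property needs a different deformation.

\subsection{} Following Appel and Schupp \cite{AS}, we say that $(W,S)$ is of \emph{extra-large type} if $4\le m_{st}\le\infty$ for all $s\neq t$. Our main result is the following (see Theorem \ref{main} and Corollary \ref{haagerup}).

\begin{thm}\label{B}
Let $(W,S)$ be of extra-large type. There is $q_0$ such that the following holds for every equal parameter $q$ with $q\ge q_0$ or $q\le q_0\i$. The algebra $\cN_q(W)$ carries a symmetric quantum Markov semigroup $e^{-t\Delta}$ such that
$$\kappa\i\sum_w(1+|w|)|a_w|^2\le \|(1+\Delta)^{1/2}a\|_2^2\le \kappa\sum_w(1+|w|)|a_w|^2$$
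for some $\kappa>0$ and all $a=\sum a_wT_w\in\cH$. In particular, $\cN_q(W)$ has the Haagerup property.
\end{thm}

The rank is arbitrary and all the $m_{st}$ may be finite, so $W$ need not split as an amalgam. The generator comes from a derivation into a multiple of the coarse bimodule.

If all the labels are $4$ or $6$, then $W$ is the Weyl group of a Kac--Moody group. By Dymara and Januszkiewicz \cite{DJ}, the complete Kac--Moody group $G$ over $\mathbb F_q$ has property (T) for large $q$. Nevertheless, the corner of its von Neumann algebra cut out by the Iwahori subgroup has the Haagerup property. See \S\ref{KM}.

\subsection{} Derivations into the coarse bimodule are the subject of the $L^2$-cohomology of Connes and Shlyakhtenko \cite{CS} and Thom \cite{T}, and of Peterson's work \cite{P}. We use all of them at once, and study them as $q\to\infty$.

In the limit, the braid relations become a discrete wave equation on pairs of strings in the sense of Lusztig \cite{L}. For extra-large type these equations are independent, so their solutions deform to derivations for large $q$. The limiting solutions detect every part of a word except chains of longest dihedral elements overlapping in one letter. Such chains are detected at the next order in $q^{-1/2}$.

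We do not settle the Haagerup property for all $W$ and $q$, and we do not address the completely bounded approximation property, which is also asked for in \cite{BCW}.

\subsection{} Here is the plan. Section 1 fixes notation, and section 2 proves Theorem \ref{A}. Section 3 contains the combinatorics of extra-large type. In section 4 we describe the derivations in the limit $q\to\infty$. In section 5 we prove the main estimate, and in section 6 we deduce Theorem \ref{B}.

\section{Preliminary}

\subsection{} Let $m_{st}$ be the order of $st$. For $I\subseteq S$, let $W_I$ be the parabolic subgroup generated by $I$, and $w_I$ its longest element when it is finite. For $x\in W$, set
$$D(x)=\{s\in S;\ |sx|<|x|\}.$$
The group $W_{D(x)}$ is finite. We put $\e_s(x)=1$ if $s\in D(x)$ and $\e_s(x)=0$ otherwise. Write $x=ux_0$ with $u\in W_I$ and $x_0$ minimal in $W_Ix$, and set $|x|_I=|u|$. Then $I\subseteq D(x)$ if and only if $u=w_I$. We refer to \cite{D} for these facts.

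\subsection{} Let $q_s>0$ be constant on conjugacy classes. The $*$-algebra $\cH$ has a basis $(T_w)_{w\in W}$ with $T_w^*=T_{w\i}$ and
$$T_xT_y=T_{xy}\ \text{ if } |xy|=|x|+|y|,\qquad (T_s-q_s^{1/2})(T_s+q_s^{-1/2})=0.$$
This basis is orthonormal for the trace $\tau(T_w)=\delta_{w,1}$. So $\cH$ acts on $\ell^2(W)$ by left multiplication, with $T_we_1=e_w$, and $\cN=\cN_q(W)$ is its weak closure. Let $\cH_I$ be the span of the $T_w$ with $w\in W_I$.

Changing the sign of $T_s$ for $s$ in one conjugacy class replaces $q_s$ by $q_s\i$, and multiplies each $T_w$ by $\pm1$. Hence we may assume throughout that all $q_s\ge1$.

\subsection{}\label{markov} We use the following theorem of Davies--Lindsay \cite{DL} and Sauvageot \cite{S}, in the form given in \cite[\S2]{P}. Let $\mathcal M$ be a Hilbert $\cN$-bimodule with an antiunitary involution $\mathcal J$ such that $\mathcal J(a\xi b)=b^*\mathcal J(\xi)a^*$. Let $\delta:\cH\to\mathcal M$ be a derivation with $\delta(a^*)=\mathcal J\delta(a)$, closable on $\ell^2(W)$. Put $\Delta=\delta^*\bar\delta$. Then the operators $e^{-t\Delta}$ restrict to normal, unital, trace preserving, completely positive maps on $\cN$.

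If $\Delta$ has compact resolvent, these maps are compact on $\ell^2(W)$ and converge strongly to the identity. So in this case $\cN$ has the Haagerup property.

\section{Radial multipliers}

\begin{thm}\label{radial}
For any $(W,S)$ and any $q$, the following are equivalent:

(1) For $0<r<1$, $\Phi_r$ extends to a normal completely positive map on $\cN$.

(2) For $0<r<1$ and $m_{st}<\infty$, $\Phi_r$ is positive on $\cH_{\{s,t\}}$.

(3) $q_s=q_t=1$ whenever $3\le m_{st}<\infty$.
\end{thm}

Clearly (1) implies (2).

\subsection{Proof of (2) $\Rightarrow$ (3)} Let $I=\{s,t\}$ with $3\le m=m_{st}<\infty$, and suppose that $q_s\ge1$ and $q_t>1$. Let $\chi$ be the character of $\cH_I$ with $\chi(T_s)=q_s^{1/2}$ and $\chi(T_t)=q_t^{1/2}$. The element $\sum_{w\in W_I}\chi(T_w)T_w$ is a positive multiple of a central projection. So it suffices to find a $*$-representation $\pi$ of $\cH_I$ and $r<1$ such that
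$$M(r)=\sum_{w\in W_I}r^{|w|}\chi(T_w)\pi(T_w)$$
is not positive. Put $a=rq_s^{1/2}\pi(T_s)$ and $b=rq_t^{1/2}\pi(T_t)$.

If $m=4$, take $\pi(T_s)=-q_s^{-1/2}$ and $\pi(T_t)=q_t^{1/2}$. Then
$$M(r)=(1+a)(1+ba)(1+b)=(1-r)(1-r^2q_t)(1+rq_t),$$
which is negative for $r$ close to $1$.

Let $m\ne4$. For $1\le j<m/2$ there is an irreducible two-dimensional $*$-representation $\pi$ in which $T_sT_t$ has eigenvalues $e^{\pm2\pi ij/m}$ \cite[\S8.3]{GP}. Take $j=1$ if $m$ is odd, and $j=2$ if $m$ is even. In the first case $\pi(T_{w_I})$ is a non-scalar involution, and in the second it is the identity. So it fixes a vector $v\neq0$.

The sum of all alternating words in $a,b$ is the rational function
$$M_\infty(r)=(1+a)(1-ba)\i(1+b).$$
It is Hermitian and invertible for $0\le r<1$, and $M_\infty(0)=1$. Hence it is positive definite on this interval. Removing the first $m$ letters from each word of length at least $m$ gives
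$$M(r)=\bigl(1-r^m\chi(T_{w_I})\pi(T_{w_I})\bigr)M_\infty(r).$$
Since $\chi(T_{w_I})>1$, we get $\<M(r)v,v\><0$ for $r$ close to $1$. \qed

\subsection{Proof of (3) $\Rightarrow$ (1)} Let $S_1=\{s;\ q_s=1\}$ and $S_2=S\smallsetminus S_1$. For $s\in S_2$ and $t\neq s$ we have $m_{st}\in\{2,\infty\}$. Form a Coxeter group $W'$ by replacing each $s\in S_2$ with countably many commuting copies, each related to the other generators as $s$ is. Let $A_s$ be the subgroup generated by the copies of $s$.

The von Neumann algebra $\cL(A_s)$ is diffuse. So it contains a self-adjoint element of trace zero with spectrum $\{q_s^{1/2},-q_s^{-1/2}\}$. Send $T_s$ to this element for $s\in S_2$, and to the group element $s$ for $s\in S_1$. This defines a $*$-homomorphism $\iota:\cH\to\cL(W')$.

Fix a reduced word for $w$. Then $\iota(T_w)$ is supported on the elements $g$ obtained from this word by replacing each letter $s\in S_2$ with a nontrivial element of $A_s$. We call this element a syllable, and write it as a product of distinct generators.

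The resulting word for $g$ is reduced. Otherwise, by Tits' solution of the word problem \cite[\S3.4]{D}, braid moves would produce two equal adjacent letters. Stop the first time that either two equal letters of $S_1$, or two letters from different syllables of the same $A_s$, are adjacent. Keep one letter from each syllable, including these two, and identify the copies. The moves made so far become braid moves in $W$, and they produce a square in a reduced word for $w$. This is a contradiction.

In particular $g\ne1$ if $w\ne1$. So $\iota$ preserves the trace and extends to a normal embedding of $\cN$.

Let $\psi_1(g)$ be the number of letters from $S_1$ in a reduced word for $g$. It counts the walls of types in $S_1$ that separate $1$ from $g$, so it is conditionally negative definite, as in \cite{BJS}.

For $s\in S_2$ we have $W'=W''*_{W'''}(W'''\times A_s)$. Here $W''$ is generated by the generators outside $A_s$, and $W'''$ by those among them that commute with $A_s$. Let $o$ be the vertex fixed by $W''$ in the Bass--Serre tree. Then $\psi_s(g)=\frac12d(o,go)$ is conditionally negative definite. In the word above, consecutive syllables from $A_s$ are separated by an element outside $W'''$. So $\psi_s(g)$ is the number of these syllables.

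Thus $\psi=\psi_1+\sum_{s\in S_2}\psi_s$ equals $|w|$ on the support of $\iota(T_w)$. The completely positive multiplier $r^\psi$ of $\cL(W')$ therefore restricts to $\Phi_r$. \qed

\section{Coxeter groups of extra-large type}

From now on $(W,S)$ is of extra-large type. Parabolic subgroups of rank three are infinite, so $D(x)$ has at most two elements.

\begin{lem}\label{private}
If $I$ has two elements and $|x|_I\ge2$, then $D(x)\subseteq I$.
\end{lem}

\begin{proof}
Take a counterexample $(x,I)$ with $|x|$ minimal. Write $I=\{s,t\}$ with $t\in D(x)$ and $s\in D(tx)$, and let $u\in D(x)\smallsetminus I$. Then $x$ begins with $w_{\{t,u\}}$, so $D(tx)=\{s,u\}$, and $tx$ begins with $w_{\{s,u\}}$. Put $y=utx$. Then $s\in D(y)$. Since $m_{tu}\ge4$, we also have $|y|_{\{t,u\}}\ge2$. So $(y,\{t,u\})$ is a shorter counterexample.
\end{proof}

\subsection{} Let $I=\{s,t\}$ with $m=m_{st}<\infty$. We call $x$ \emph{$I$-interior} if $0<|x|_I<m$. Such an element has exactly one descent in $I$. The interior elements of a coset $W_Ix$ form two \emph{strings} $x^{(1)},\dots,x^{(m-1)}$, where
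$$|x^{(i)}|_I=i,\qquad \{sx^{(i)},tx^{(i)}\}=\{x^{(i-1)},x^{(i+1)}\}.$$
Here $x^{(0)}$ and $x^{(m)}$ are the minimal and maximal elements of the coset. For $x=x^{(i)}$ we put $x^\dagger=x^{(m-i)}$, in the same string.

A pair $(x,y)$ is \emph{$I$-opposite} if $x,y$ are $I$-interior with different descents in $I$. It is \emph{$I$-extreme} if $\{|x|_I,|y|_I\}=\{0,m\}$. These are exactly the pairs with $\e_r(x)\ne\e_r(y)$ for both $r\in I$.

\subsection{} A pair $(x,y)$ is \emph{reduced} if $|x\i y|=|x|+|y|$. We then call it a \emph{cut} of $w=x\i y$. For a reduced pair, $D(x)\cap D(y)=\emptyset$ and $|x|_{\{s,t\}}+|y|_{\{s,t\}}\le m_{st}$ for all $s\ne t$. A cut is \emph{free} if $x,y\ne1$ and this inequality is strict for all $s\in D(x)$ and $t\in D(y)$.

Let $\cF$ be the set of nonempty $I\subseteq S$ with $W_I$ finite.

\begin{lem}\label{chain}
Every $w\in W$ has a sequence of cuts $(x_j,y_j)$, $0\le j\le k$, from $(1,w)$ to $(w\i,1)$, and sets $I_1,\dots,I_k\in\cF$, with the following properties.

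(1) $y_{j-1}=u_jy_j$ with $1\ne u_j\in W_{I_j}$ and $|y_{j-1}|=|u_j|+|y_j|$. If $I_j$ has two elements, then $D(x_j)=I_j$.

(2) For $0<j<k$, the $j$-th cut is either free or a \emph{junction}. The latter means that it is not free, that $I_j=\{s,t\}$ and $I_{j+1}=\{s,u\}$ with $s,t,u$ distinct, and that $D(sy_j)=I_{j+1}$.

(3) If $I_{j+1}$ has two elements and the $j$-th cut is not a junction, then $D(y_j)=I_{j+1}$.
\end{lem}

\begin{proof}
We construct the cuts from left to right. Let $(x,y)$ be the current cut, with $y\ne1$.

Suppose first that $x=1$ or that the cut is free. If $D(y)$ has two elements, take $I_{j+1}=D(y)$ and $u_{j+1}=w_{D(y)}$. Otherwise $D(y)=\{t\}$, and we take $I_{j+1}=\{t\}$ and $u_{j+1}=t$.

In the latter case we claim that $(tx,ty)$ is free unless $ty=1$. If not, there are $s\in D(tx)$ and $u\in D(ty)$ with $|tx|_{\{s,u\}}+|ty|_{\{s,u\}}=m_{su}$. If $s\ne t$, then $D(tx)=\{s,t\}$, so $|x|_{\{s,t\}}=m_{st}-1$ and $s\in D(x)$. If $s=t$, then $|x|_{\{t,u\}}+|y|_{\{t,u\}}=m_{tu}$. Here $|y|_{\{t,u\}}<m_{tu}$ since $D(y)=\{t\}$, so $u\in D(x)$. In both cases $x\ne1$ and $(x,y)$ is not free, which is a contradiction.

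Suppose now that $x\ne1$ and the cut is not free. By the claim, $D(x)=I_j$ has two elements. Write $I_j=\{s,t\}$ and choose $u\in D(y)$ so that $|x|_{\{s,u\}}+|y|_{\{s,u\}}=m_{su}$. Then $u\notin I_j$, and $|x|_{\{s,u\}}=1$ by Lemma \ref{private}. So $y$ begins with $sw_{\{s,u\}}$. Take $I_{j+1}=\{s,u\}$ and $u_{j+1}=sw_{\{s,u\}}$.
\end{proof}

We fix such a sequence for each $w$, and a reduced word for $w$ that passes through its cuts. Let $f(w)$ and $g(w)$ be the numbers of free cuts and of junctions in the sequence. If $m_0=\max_{I\in\cF}|w_I|$, then
\begin{equation}\label{count}
|w|\le m_0\,(f(w)+g(w)+1).
\end{equation}

\section{Derivations for large $q$}

From now on all $q_s$ equal $q$, and $h=q^{-1/2}\le\frac12$. The letter $C$ and the constants in $O(\cdot)$ depend only on $(W,S)$.

\subsection{} Let $\l_se_x=e_{sx}$ and $E_se_x=\e_s(x)e_x$. On $\ell^2(W)$ we have
$$U_s:=hT_s=(1-h^2)E_s+h\l_s.$$
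Let $\cK$ be the space of Hilbert--Schmidt operators on $\ell^2(W)$, with entries $X(x,y)=\<Xe_y,e_x\>$ and matrix units $e_{x,y}$. Then
\begin{align*}
[X,E_s](x,y)&=(\e_s(y)-\e_s(x))X(x,y),\\
[X,\l_s](x,y)&=X(x,sy)-X(sx,y).
\end{align*}

Let $Z(h)$ be the space of derivations $\partial:\cH\to\cK$. We identify $\partial$ with the tuple $Y=(\partial U_s)_{s\in S}\in\cK^S$. For $I\in\cF$, define
$$A_I(h):\cK\to\cK^I,\qquad X\mapsto([X,U_s])_{s\in I},$$
and let $R_I(h)$ be its range for $h>0$. Each defining relation of $\cH$ lies in some $\cH_I$ with $I\in\cF$. This algebra is semisimple and finite dimensional, so its derivations are inner. Hence
$$Z(h)=\{Y\in\cK^S;\ Y|_I\in R_I(h)\text{ for all }I\in\cF\}.$$

The space $\cK$ is a direct sum of blocks indexed by pairs of cosets $(W_Ix,W_Iy)$. On each block, $A_I(h)$ acts by the same finite matrix. Thus estimates proved on one block hold on $\cK$.

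Let $N_I=\ker A_I(0)$. It consists of the $X$ supported on the pairs with $D(x)\cap I=D(y)\cap I$. Put $B_IX=([X,\l_s])_{s\in I}$. Then
\begin{equation}\label{AB}
A_I(h)X=hB_IX\qquad\text{for }X\in N_I.
\end{equation}
We define $R_I(0)=\ran A_I(0)+B_IN_I$, and define $Z(0)$ by the same formula as $Z(h)$.

The main result of this section is the following.

\begin{thm}\label{deform}
Let $G(h)$ be the orthogonal projection onto $Z(h)$. For small $h$, we have $\|G(h)-G(0)\|\le Ch$.
\end{thm}

Let $J$ be the adjacency matrix of the path with vertices $1,\dots,m-1$. The equation $Jz=zJ$ is the discrete wave equation mentioned in the introduction.

\begin{lem}\label{wave}
Let $z$ be a matrix commuting with $J$. Then $z$ is determined by its first row, and $z(i,j)=z(m-i,m-j)$. If $m\ge4$ and $z(i,j)=0$ for all $i,j\ge2$, then $z=0$.
\end{lem}

\begin{proof}
The first basis vector is cyclic for $J$, so $z$ is a polynomial in $J$. This gives the first two statements. In the last case, $z(1,j)=z(m-1,m-j)=0$ for $j\le m-2$. The $(1,m-2)$ entry of $Jz=zJ$ then gives $z(1,m-1)=z(2,m-2)=0$.
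\end{proof}

\begin{lem}\label{local}
Let $I\in\cF$ and let $h_0>0$ be small.

(1) The projection onto $R_I(h)$ is a Lipschitz function of $h\in[0,h_0]$.

(2) For $0<h\le h_0$, every $Y\in R_I(h)$ equals $A_I(h)X$ for some $X$ with $\|X\|\le Ch\i\|Y\|$.

(3) $R_{\{s\}}(0)$ consists of the elements supported on the pairs with $\e_s(x)\ne\e_s(y)$.
\end{lem}

\begin{proof}
We work in one block, of dimension $|W_I|^2$. For $h>0$, the kernel of $A_I(h)$ is the commutant of the regular representation of $\cH_I$. So $\dim R_I(h)=|W_I|^2-|W_I|$.

Let $N'=\{X\in N_I;\ B_IX\in\ran A_I(0)\}$. We claim that $\dim N'\le|W_I|$. This is clear if $I=\{s\}$, since then $\dim N_I=2$.

Let $I=\{s,t\}$ and $m=m_{st}$. The two components of an element of $\ran A_I(0)$ add up to zero on opposite pairs. So $X\in N'$ satisfies
\begin{equation}\label{waveeq}
X(x,sy)+X(x,ty)=X(sx,y)+X(tx,y)
\end{equation}
on opposite pairs. It satisfies \eqref{waveeq} trivially on the other interior pairs. Hence the restriction of $X$ to each pair of strings commutes with $J$. By Lemma \ref{wave}, $X$ is determined by its entries at the pair of minimal elements, at the pair of maximal elements, and at the interior pairs with $|x|_I=1$ and equal descents in $I$. There are $2+2(m-1)=2m$ such entries. This proves the claim.

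Let $N''$ be a complement of $N'$ in $N_I$, and consider
$$N_I^\perp\oplus N''\to\cK^I,\qquad (X,X'')\mapsto A_I(h)X+B_IX''.$$
This map is polynomial in $h$. At $h=0$ it is injective with range $R_I(0)$, so it is uniformly injective for small $h$. For $h>0$ its value is $A_I(h)(X+h\i X'')$, by \eqref{AB}. Its domain has dimension at least $|W_I|^2-|W_I|$, so its range is $R_I(h)$. This proves (1) and (2). It also shows that $N''=0$ if $I=\{s\}$, which gives (3).
\end{proof}

\subsection{} Put $C_{\{s\}}(h)=R_{\{s\}}(h)^\perp$. For $I=\{s,t\}\in\cF$, put
$$C_I(h)=\bigl(R_{\{s\}}(h)\oplus R_{\{t\}}(h)\bigr)\ominus R_I(h).$$
The inclusion implicit here holds at $h=0$ by continuity. The projections $P_I(h)$ onto $C_I(h)$ are Lipschitz in $h$, and $Y\in Z(h)$ if and only if $P_I(h)(Y|_I)=0$ for all $I\in\cF$.

\begin{lem}\label{constraint}
Let $I=\{s,t\}\in\cF$ and $(c_s,c_t)\in C_I(0)$. Then $c_s$ and $c_t$ are supported on the $I$-extreme and $I$-opposite pairs. On extreme pairs $c_s=-c_t$. On opposite pairs $c_s=c_t$, and this function commutes with $J$ on each pair of strings.
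\end{lem}

\begin{proof}
Orthogonality to $A_I(0)e_{x,y}$ means that
$$(\e_s(y)-\e_s(x))c_s(x,y)+(\e_t(y)-\e_t(x))c_t(x,y)=0.$$
Together with Lemma \ref{local}(3), this gives everything except the last statement. That statement is the orthogonality to $B_Ie_{x,y}$, for interior $x,y$ with the same descent in $I$.
\end{proof}

By Lemmas \ref{wave} and \ref{constraint}, we obtain the following criterion.

\begin{cor}\label{criterion}
Let $Y\in\cK^S$, with each $Y_s$ supported on the pairs with $\e_s(x)\ne\e_s(y)$. Suppose that for each $I=\{s,t\}\in\cF$,
\begin{itemize}
\item $Y_s=Y_t$ on the $I$-extreme pairs;
\item the restriction of $Y_s+Y_t$ to the $I$-opposite pairs is a linear combination of elements $e_{x,y}-e_{x^\dagger,y^\dagger}$.
\end{itemize}
Then $Y\in Z(0)$.
\end{cor}

\subsection{Proof of Theorem \ref{deform}} Let $c_I\in C_I(0)$ for $I\in\cF$, and let $Y=\sum_Ic_I\in\cK^S$. We first show that
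\begin{equation}\label{indep}
\|c_I\|\le C\|Y\|\qquad\text{for all }I\in\cF.
\end{equation}
The element $c_{\{s\}}$ is supported on the pairs with $\e_s(x)=\e_s(y)$, where all other contributions to $Y_s$ vanish. So \eqref{indep} holds for $I=\{s\}$.

Let $I=\{s,t\}$, and let $(x,y)$ be $I$-opposite with $|x|_I,|y|_I\ge2$. By Lemma \ref{private}, $D(x)\cup D(y)=I$. So $(x,y)$ is neither opposite nor extreme for any other two-element set, and $Y_s(x,y)=(c_I)_s(x,y)$. By Lemmas \ref{wave} and \ref{constraint}, the part of $c_I$ on all the opposite pairs has norm at most $C\|Y\|$.

Now let $(x,y)$ be $I$-extreme. One of $x,y$ has descent set $I$, so the pair is not $I'$-extreme for any other $I'$ containing $s$. Thus $Y_s(x,y)-(c_I)_s(x,y)$ is a sum of entries that we have already estimated. This proves \eqref{indep}.

Let $d(h):\cK^S\to\bigoplus_I\cK^I$ be the map $Y\mapsto(P_I(h)(Y|_I))_I$. Its kernel is $Z(h)$. The operator
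$$\Theta(h)=d(h)d(h)^*+\textstyle\bigoplus_I(1-P_I(h))$$
is Lipschitz in $h$, and it is invertible at $h=0$ by \eqref{indep}. So it has a Lipschitz inverse for small $h$. Finally, $G(h)=1-d(h)^*\Theta(h)\i d(h)$. \qed

\section{The main estimate}

\subsection{} For $a=\sum a_wT_w\in\cH$, define a linear form on $Z(h)$ by
$$\varphi_a(\partial)=\<\partial(a)e_1,e_1\>.$$
We put
$$\Lambda^2=\sum_w|a_w|^2|w|,\qquad F^2=\sum_w|a_w|^2f(w),\qquad \Gamma^2=\sum_w|a_w|^2g(w).$$

\begin{thm}\label{main}
For small $h>0$ and all $a\in\cH$,
$$\|\varphi_a\|\le C\Lambda,\qquad \Lambda\le Ch\i\|\varphi_a\|+C\|a\|_2.$$
\end{thm}

We estimate $F$ and $\Gamma$ separately, by evaluating $\varphi_a$ on two different derivations.

\subsection{} Let $Y=[X,U_s]$, and suppose that $s\notin D(x)\cup D(y)$. Then
\begin{equation}\label{two}
\begin{aligned}
Y(x,y)&=h\bigl(X(x,sy)-X(sx,y)\bigr),\\
Y(x,sy)&=(1-h^2)X(x,sy)+h\bigl(X(x,y)-X(sx,sy)\bigr),\\
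Y(sx,y)&=-(1-h^2)X(sx,y)-h\bigl(X(x,y)-X(sx,sy)\bigr).
\end{aligned}
\end{equation}
Hence $(1-h^2)Y(x,y)=h(Y(x,sy)+Y(sx,y))$.

Let $s_1\cdots s_l$ be the chosen reduced word for $w$, and let $\gamma_i$ be the cut $(s_i\cdots s_1,\ s_{i+1}\cdots s_l)$. For $Y\in Z(h)$, the Leibniz rule and the last identity give
\begin{equation}\label{vertex}
\varphi_{T_w}(Y)=\frac1{1-h^2}\sum_{i=1}^l\bigl(Y_{s_i}(\gamma_{i-1})+Y_{s_i}(\gamma_i)\bigr).
\end{equation}
We use \eqref{vertex} to extend $\varphi_a$ to $\cK^S$. The $2l$ coordinates occurring in \eqref{vertex} are distinct, and different $w$ use different coordinates. So the extension has norm at most $C\Lambda$. This proves the first inequality of Theorem \ref{main}.

Below, $e^t_{x,y}\in\cK^S$ denotes $e_{x,y}$ placed in the component $t$.

\begin{prop}\label{first}
For small $h$, we have $F\le C\|\varphi_a\|+Ch\Lambda$.
\end{prop}

\begin{proof}
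For a free cut $(x,y)$, put
$$\xi_{x,y}=\sum_{t\in D(y)}e^t_{x,y}-\sum_{\substack{s\in D(x),\ t\in D(y)\\ m_{st}<\infty}}e^t_{x^\dagger,y^\dagger},$$
where $\dagger$ refers to $I=\{s,t\}$. Since the cut is free,
$$|x^\dagger|_I+|y^\dagger|_I>m_{st}.$$
So $(x^\dagger,y^\dagger)$ is not reduced, and both summands on the left are at least $2$. By Lemma \ref{private}, $D(x^\dagger)\cup D(y^\dagger)=I$. Thus this pair determines $I$ and $(x,y)$, and it is opposite or extreme only for $I$.

The pair $(x,y)$ is opposite exactly for the sets $I$ in the second sum. It can be extreme only for $D(x)$, where both components vanish, or for $D(y)$, where both equal $1$. By Corollary \ref{criterion}, $\xi_{x,y}\in Z(0)$.

Let $Y^0=\sum_w\bar a_w\sum\xi_{x,y}$, where the inner sum runs over the free cuts in the sequence of $w$. The summands have disjoint supports, so $\|Y^0\|\le CF$. Only reduced pairs occur in \eqref{vertex}, and each free cut contributes $\bar a_w$. Hence $\varphi_a(Y^0)=F^2/(1-h^2)$.

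By Theorem \ref{deform}, $Y=G(h)Y^0$ satisfies $\|Y-Y^0\|\le ChF$. Therefore
$$F^2\le|\varphi_a(Y)|+C\Lambda\cdot ChF\le CF\|\varphi_a\|+ChF\Lambda.\qedhere$$
\end{proof}

\begin{prop}\label{second}
For small $h$, we have $\Gamma\le Ch\i\|\varphi_a\|+CF+C\|a\|_2$.
\end{prop}

\begin{proof}
\emph{Step 1: the derivation.} Consider a junction $(x_j,y_j)$ of $w$, with $s,t,u$ as in Lemma \ref{chain}, and put $(x,y)=(x_j,sy_j)$. Then
$$D(x)=\{s,t\},\qquad D(y)=\{s,u\}.$$
The pair $(x,y)$ determines $s,t,u,w$ and $j$. By Lemma \ref{private}, $|x|_{\{t,u\}}=|y|_{\{t,u\}}=1$. Put
$$\eta_{x,y}=e^t_{x,y}-e^t_{x^\dagger,y^\dagger},$$
where $\dagger$ refers to $\{t,u\}$, and the second term is omitted if $m_{tu}=\infty$. Neither pair is reduced. Among the two-element sets, both pairs are opposite or extreme at most for $\{t,u\}$. So $\eta_{x,y}\in Z(0)$ by Corollary \ref{criterion}.

Let $Y^0=\sum_w\bar a_w\sum\eta_{x,y}$, summed over all junctions, and let $Y=G(h)Y^0$. Then $\|Y\|\le\|Y^0\|\le C\Gamma$ and $\|Y-Y^0\|\le Ch\Gamma$.

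\emph{Step 2: local potentials.} Suppose that $m=m_{tu}<\infty$, and let $I=\{t,u\}$. Using the $I$-strings that start at $x$ and $y$, put
$$V_{x,y}=\sum_{i=1}^{m-2}e_{x^{(i+1)},y^{(i)}}\in N_I.$$
On the opposite pairs, the sum of the two components of $B_IV_{x,y}$ telescopes to $e_{x^\dagger,y^\dagger}-e_{x,y}$. On the extreme pairs both components vanish. Hence
$$\eta_{x,y}|_I+B_IV_{x,y}\in\ran A_I(0).$$
For every other $I\in\cF$, the restriction $\eta_{x,y}|_I$ itself lies in $\ran A_I(0)$. Summing, we get for each $I\in\cF$
$$Y^0|_I=A_I(0)X_I^0+B_IV_I,\qquad \|X_I^0\|+\|V_I\|\le C\Gamma.$$
Here $V_I\in N_I$ is supported on pairs $(x',y')$ with $|x'|_I-|y'|_I=1$, and $V_I=0$ if $I$ has one element.

The element $Y|_I-A_I(h)(X_I^0+h\i V_I)$ lies in $R_I(h)$, and it has norm $O(h\Gamma)$ by \eqref{AB}. By Lemma \ref{local}(2),
$$Y|_I=A_I(h)X_I,\qquad X_I=h\i V_I+X_I',\qquad\|X_I'\|\le C\Gamma.$$
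It follows that for $r\in I$,
$$[X_I',E_r]=Y^0_r-[V_I,\l_r]+\rho_{I,r},\qquad\|\rho_{I,r}\|\le Ch\Gamma.$$

Call a pair $(x',y')$ \emph{$(I,r)$-good} if $\e_r(x')\ne\e_r(y')$ and either $I=\{r\}$ or $\bigl||x'|_I-|y'|_I\bigr|\ge3$. Both $V_I$ and $[V_I,\l_r]$ vanish at such a pair. So
\begin{equation}\label{read}
X_I(x',y')=(\e_r(y')-\e_r(x'))\,(Y_r^0+\rho_{I,r})(x',y').
\end{equation}

\emph{Step 3: evaluation.} The derivation $Y$ equals $[X_{I_j},\cdot]$ on $\cH_{I_j}$. Applying the Leibniz rule to $T_w=T_{u_1}\cdots T_{u_k}$ gives
\begin{equation}\label{blocks}
\varphi_{T_w}(Y)=\sum_{j=1}^k\bigl(X_{I_j}(x_{j-1},y_{j-1})-X_{I_j}(x_j,y_j)\bigr).
\end{equation}

First consider a term $X_I(x',y')$ of \eqref{blocks} at a cut that is not a junction. By Lemma \ref{chain}, either $I=\{r\}$ and $\e_r(x')\neq\e_r(y')$, or the cut is $I$-extreme. So the cut is good. Since $Y^0$ vanishes on reduced pairs, the term is an entry of some $\pm\rho_{I,r}$. There are at most $2(f(w)+1)$ such terms, and each entry is used a bounded number of times as $w$ varies. By the Cauchy--Schwarz inequality, their total contribution to $\varphi_a(Y)$ is at most
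$$Ch\Gamma(F+\|a\|_2).$$

Now consider a junction, in the notation of Step 1. Let $I=\{s,t\}$, $I'=\{s,u\}$ and $Q=X_{I'}-X_I$. The junction contributes $Q(x,sy)$ to \eqref{blocks}. Since $[Q,U_s]=0$, the third line of \eqref{two} gives
$$Q(x,sy)=\frac h{1-h^2}\bigl(Q(x,y)-Q(sx,sy)\bigr).$$
By Lemma \ref{private},
$$(|x|_I,|y|_I)=(m_{st},1),\qquad (|sx|_I,|sy|_I)=(m_{st}-1,0).$$
As $m_{st}\ge4$, both $(x,y)$ and $(sx,sy)$ are $(I,t)$-good. In the same way, both are $(I',u)$-good.

We have $Y^0_t(x,y)=\bar a_w$ and $Y^0_u(x,y)=0$. Moreover, $Y^0$ vanishes at $(sx,sy)$. Indeed, Lemma \ref{private} gives $D(sx)=\{t\}$, $D(sy)=\{u\}$ and $D(tsx)=\{s\}$, so $|sx|_{\{t,u\}}=1$. But a pair in the support of $Y^0$ either has two descents on each side, or is of the form $(x^\dagger,y^\dagger)$. In the second case its first member has $|x^\dagger|_{I''}\ge3$ for $I''=D(x^\dagger)\cup D(y^\dagger)$.

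By \eqref{read}, $Q(x,y)-Q(sx,sy)$ therefore equals $\bar a_w$ plus four entries of the $\pm\rho_{I,r}$. Again each entry is used a bounded number of times. So the junctions contribute $h(1-h^2)\i\Gamma^2+O(h^2\Gamma^2)$ to $\varphi_a(Y)$.

Altogether,
$$h\Gamma^2\le C\Gamma\|\varphi_a\|+Ch^2\Gamma^2+Ch\Gamma(F+\|a\|_2).$$
For small $h$, the middle term on the right is absorbed by the left side.
\end{proof}

\subsection{Proof of Theorem \ref{main}} By \eqref{count} and Propositions \ref{second} and \ref{first},
\begin{align*}
\Lambda&\le C(F+\Gamma+\|a\|_2)\le Ch\i\|\varphi_a\|+CF+C\|a\|_2\\
&\le Ch\i\|\varphi_a\|+C\|a\|_2+Ch\Lambda.
\end{align*}
Since $C$ does not depend on $h$, the last term is at most $\Lambda/2$ for small $h$. \qed

\section{The Haagerup property}

\subsection{} Let $\mathcal M$ be the dual Hilbert space of $Z(h)$. For $b\in\cN$, let $\mathsf R_b$ be right multiplication by $b$ on $\ell^2(W)$. These operators commute with $\cH$, so $\mathsf R_a\partial\mathsf R_b\in Z(h)$ whenever $\partial\in Z(h)$. The formula
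$$(a\xi b)(\partial)=\xi(\mathsf R_a\partial\mathsf R_b)$$
makes $\mathcal M$ a Hilbert $\cN$-bimodule. It is a quotient of $(\cK^*)^S$, and hence a direct summand of $|S|$ copies of the coarse bimodule.

Define $\delta:\cH\to\mathcal M$ by $\delta(a)=\varphi_a$. We have
$$\varphi_{ab}(\partial)=\<\partial(b)e_1,a^*e_1\>+\<\partial(a)be_1,e_1\>=\varphi_b(\mathsf R_a\partial)+\varphi_a(\partial\mathsf R_b).$$
So $\delta$ is a derivation.

The formula $\partial^\sharp(a)=\partial(a^*)^*$ defines an antiunitary involution of $Z(h)$. Put $(\mathcal J\xi)(\partial)=\overline{\xi(\partial^\sharp)}$. Then $\mathcal J(a\xi b)=b^*\mathcal J(\xi)a^*$ and $\mathcal J\delta(a)=\delta(a^*)$.

\begin{cor}\label{haagerup}
For large $q$, the derivation $\delta$ is closable, and $\Delta=\delta^*\bar\delta$ has the properties stated in Theorem \ref{B}.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the graph norm of $\delta$ is equivalent to
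$$\Bigl(\sum_w(1+|w|)|a_w|^2\Bigr)^{1/2}.$$
The completion of $\cH$ in this norm is a subspace of $\ell^2(W)$, so $\delta$ is closable. The inclusion of this subspace is compact because $S$ is finite. Hence $\Delta$ has compact resolvent, and \S\ref{markov} applies.
\end{proof}

The case of small $q$ follows by changing the signs of all the $T_s$. This completes the proof of Theorem \ref{B}.

\subsection{}\label{KM} Suppose that $|S|\ge3$ and that $m_{st}\in\{4,6\}$ for all $s\ne t$. Let $G$ be a complete split Kac--Moody group over $\mathbb F_q$ with Weyl group $W$, and let $B$ be its compact open Iwahori subgroup. Let $e_B\in\cL(G)$ be the projection given by the normalized Haar measure of $B$. The convolution algebra of compactly supported $B$-biinvariant functions is $\cH$, and the Plancherel trace restricts to a multiple of $\tau$. So $e_B\cL(G)e_B\cong\cN_q(W)$.

Since $(W,S)$ is $2$-spherical, $G$ has property (T) for large $q$ by \cite{DJ}. Combining this with Theorem \ref{B} gives the following.

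\begin{cor}
For large $q$, the group $G$ has property (T), while $e_B\cL(G)e_B$ has the Haagerup property.
\end{cor}

\end{document}
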